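\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm-main}}
\newtheorem*{introB}{Theorem \ref{thm-syz}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\cat}{\,\vert\,}
\newcommand{\blk}[1]{\langle #1\rangle}
\newcommand{\W}{\mathcal{W}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\config}{config}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\no}{no}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Integral representation stability for disks in a strip]{Integral representation stability for disks in a strip of any width}
\author{Claude}
\date{Autonomous unpublished manuscript}

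\begin{abstract}
Fix $j \geq 0$ and $w \geq 2$. We show that the $j$th integral homology groups of the configuration spaces of $n$ labeled unit-diameter disks in a strip of width $w$ form a finitely generated $\FI_d$--module, with $d = 1+\lfloor j/(w-1)\rfloor$. This proves a conjecture of Alpert, which was known for $w=2$ and, by work of Wawrykow, with rational coefficients. We also find the exact top degree of the generators, the relations, and all higher syzygies of this module, and we show that it is free only when $d=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\config(n,w)$ be the space of placements of $n$ labeled disks of diameter $1$, with disjoint interiors, in the strip $\mathbb{R}\times[0,w]$. We are interested in how the integral homology $H_j(\config(n,w))$ changes with $n$. Throughout the paper we fix integers $w\geq 2$ and $j \geq 0$, and we put
\[
d = 1+\left\lfloor \frac{j}{w-1}\right\rfloor, \qquad
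\kappa = \begin{cases} 3 & \text{if } w=2,\\ 2 & \text{if } w\geq 3.\end{cases}
\]

Alpert, Kahle, and MacPherson~\cite{AKM} showed that the rank of $H_j(\config(n,w))$ is, up to constant factors, $d^n$ times a power of $n$. The exponential comes from barriers. A group of moving disks can fill the whole width of the strip, so that a further disk cannot get from one side of the group to the other. A barrier accounts for at least $w-1$ dimensions of a cycle, so a $j$--cycle has room for $d-1$ barriers, and these leave $d$ places for each spare disk.

For points in the plane there is only one place to put a spare point, and Church, Ellenberg, and Farb~\cite{CEF} express this by saying that the homology is a finitely generated $\FI$--module. The version with $d$ places uses the category $\FI_d$, studied by Sam and Snowden~\cite{SS} and by Ramos~\cite{Ramos}. Its objects are finite sets, and a morphism is an injection together with a $d$--coloring of the elements outside its image. An \term{$\FI_d$--module} is a functor from $\FI_d$ to abelian groups. It is \term{generated in degree at most $g$} if no proper submodule contains all of its values on sets of size at most $g$.

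Alpert~\cite{Alpert} proved that $H_j(\config(n,2))$ is a finitely generated $\FI_{j+1}$--module over $\Z$, in which a disk of color $k$ goes just after the $k$th barrier. She conjectured that $H_j(\config(n,w))$ is a finitely generated $\FI_d$--module for every $w$ \cite[Conjecture~7.1]{Alpert}. Alpert and Manin~\cite{AM} then found a $\Z$--basis for the homology in every width. They also gave an example for $w=3$ suggesting that barriers cannot be counted consistently, and hence that there is no natural $\FI_d$--module structure for $w\geq 3$ \cite[Section~8]{AM}. Wawrykow~\cite{Waw26} proved the conjecture with rational coefficients, with generators in degree at most $\kappa j$. He restores the count of barriers by passing to averaged cycles, which requires denominators.

We prove the conjecture over $\Z$. In the statement, $z_1\cat z_2$ is the class obtained by placing $z_1$ to the left of $z_2$, and a label $x$ stands for a single stationary disk.

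\begin{introA}
For every $w\geq 2$ and $j\geq 0$, the groups $H_j(\config(n,w);\Z)$, with the symmetric groups acting by relabeling, form a finitely generated $\FI_d$--module, generated in degree at most $\kappa j$. The map $I_{k,x}$ that adds a disk $x$ of color $k\in\{0,\dots,d-1\}$ satisfies
\[
I_{k,x}(z_1\cat z_2)=z_1\cat x\cat z_2 \quad\text{whenever}\quad k(w-1)\leq \dim z_1<(k+1)(w-1).
\]
No number of colors smaller than $d$ allows a finitely generated module structure.
\end{introA}

The idea is to locate the new disk by the amount of \emph{dimension} to its left, so that barriers never have to be counted. A disk that enters from the left can slide over any column of fewer than $w$ disks. Making it jump over a full column changes the homology class by a correction term. The K\"unneth theorem sorts these corrections according to the dimension of the part of the cycle to the left of the column, and $I_{k,x}$ uses those for which this dimension is less than $k(w-1)$. The construction involves no choice of basis and no denominators. For $w=2$ it gives Alpert's maps, up to sign conventions.

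Having constructed the module, we describe it. Theorem~\ref{thm-structure} gives a finite filtration whose quotients are explicit tensor products of $\FI$--modules, and from it we read off the degrees of the syzygies. We write $\Tor_i$ for the Koszul homology of an $\FI_d$--module, recalled in Section~\ref{sec-syz}; the group $\Tor_0$ measures generators and $\Tor_1$ measures relations.

\begin{introB}
Let $H_j$ be the $\FI_d$--module of Theorem~\ref{thm-main}. If $j<w-1$, then $H_j$ is free. If $j\geq w-1$, then for every $i\geq 0$, the largest degree in which $\Tor_i(H_j)$ is nonzero is exactly $\kappa j+i$. In that case $H_j$ is not free, its generators and relations lie in degrees at most $\kappa j$ and $\kappa j+1$ respectively, and neither bound can be lowered.
\end{introB}

Thus the groups with $n\leq \kappa j+1$, and the maps among them, determine $H_j(\config(n,w))$ for all $n$. The Noetherian property from~\cite{SS} implies that some such range exists, but it gives no bound. Theorem~\ref{thm-syz} also answers Alpert's question about freeness \cite[Question~7.4]{Alpert}, and Corollary~\ref{cor-nok} does the same for no--$k$--equal spaces.

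In Section~\ref{sec-chains} we set up the cellular chain complex, and in Section~\ref{sec-basis} we derive the form of the Alpert--Manin basis that we need. In Section~\ref{sec-mark} we construct the correction terms and show that they commute with each other. In Section~\ref{sec-main} we prove Theorem~\ref{thm-main}. Section~\ref{sec-filtration} constructs the filtration, Section~\ref{sec-syz} proves Theorem~\ref{thm-syz}, and Section~\ref{sec-conclusion} lists some remaining questions.

\section{Chains built from blocks}\label{sec-chains}

We allow any finite set of labels. A \term{species} $M$ assigns an abelian group or chain complex $M(S)$ to each finite set $S$, functorially in bijections. The tensor product of species is
\[
(M\otimes N)(S)=\bigoplus_{S=S_1\sqcup S_2} M(S_1)\otimes N(S_2).
\]
Whenever we multiply two elements, their label sets are understood to be disjoint. We use ``dimension'' for the homological grading and ``degree'' for the number of labels.

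An \term{insertion operator} on $M$ is a family of maps $I_x\colon M(S)\to M(S\sqcup\{x\})$ compatible with relabeling. Two insertion operators $I$ and $J$, possibly equal, \term{commute} if $I_xJ_y=J_yI_x$ for all $x\neq y$. An $\FI_d$--module is the same as a species with $d$ insertion operators, each commuting with itself and with the others \cite[Lemma~5.1]{Alpert}.

Let $T(S)$ be the free abelian group on the words that use each element of $S$ exactly once, and let $T_r$ be the part of $T$ spanned by words of length $r$. We multiply words by juxtaposition and write $|c|$ for the length of $c$. The coproduct of a word is
\[
\Delta c=\sum \varepsilon(c',c'')\, c'\otimes c'',
\]
where $(c',c'')$ ranges over the ordered pairs of complementary subwords of $c$, and $\varepsilon(c',c'')$ is the sign of the permutation from $c$ to $c'c''$. The map $\Delta$ is multiplicative if we use the Koszul sign rule and regard each letter as odd. If $i$ is the $m$th letter of $c$, we write $c/i$ for $(-1)^{m-1}$ times the word $c$ with $i$ deleted, and we extend this linearly.

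A nonempty word $c$ determines a \term{block} $\blk{c}$ of dimension $|c|-1$; this notation is also extended linearly, and we abbreviate a one-letter block $\blk{x}$ to $x$. A \term{symbol} is a sequence of blocks $\blk{c_1}\cat\cdots\cat\blk{c_r}$, and its dimension is the sum of theirs. We picture the blocks as columns of disks, listed from left to right, each read from top to bottom. Let $C^\infty(S)$ be the chain complex spanned by the symbols with label set $S$, with differential
\begin{equation}\label{eq-boundary}
\begin{aligned}
\del\blk{c}&=\sum_{c',c''\text{ nonempty}}(-1)^{|c'|}\varepsilon(c',c'')\,\blk{c'}\cat\blk{c''},\\
\del(\alpha\cat\beta)&=\del\alpha\cat\beta+(-1)^{\dim\alpha}\alpha\cat\del\beta .
\end{aligned}
\end{equation}
Let $C(S)$ be the subcomplex in which all blocks have at most $w$ letters. A block with exactly $w$ letters is \term{full}.

The complex $C(\{1,\dots,n\})$ is the cellular chain complex of a cell complex $\cell(n,w)$ that is $S_n$--equivariantly homotopy equivalent to $\config(n,w)$; see \cite[Theorem~3.1]{AKM}, and \cite[Section~2]{AM} for these signs. We write $H=\bigoplus_q H_q$ for the homology of $C$. Concatenation of symbols makes $H$ an associative algebra, whose unit is the empty symbol.

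For a chain or class $\alpha$ and a new label $x$, put $[\alpha,x]=\alpha\cat x-x\cat\alpha$. Since $\del\blk{xy}=[y,x]$ and $w\geq 2$, we have $x\cat y=y\cat x$ in $H$. If $v\in T_{w+1}$, then $\del\blk{v}$ is a $(w-1)$--cycle of $C$, even though $\blk{v}$ lies only in $C^\infty$. We use the same notation for such a cycle and its class.

In $\del\blk{c}$, the terms whose first block is a single letter and the terms whose second block is a single letter add up, respectively, to
\begin{equation}\label{eq-single}
-\sum_i i\cat\blk{c/i}\qquad\text{and}\qquad \sum_i\blk{c/i}\cat i .
\end{equation}
This gives a family of relations, of the kind used rationally in~\cite{Waw26}.

\begin{lemma}\label{lem-relation}
If $v\in T(S)$ and $|S|=w+2$, then $\sum_{i\in S}[\del\blk{v/i},i]=0$ in $H$.
\end{lemma}

\begin{proof}
By \eqref{eq-single} we have $\del\blk{v}=\sum_i[\blk{v/i},i]+\gamma$, where every block in $\gamma$ has between $2$ and $w$ letters. Applying $\del$ shows that the sum in the statement is $-\del\gamma$, and $\gamma$ is a chain of $C$.
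\end{proof}

\section{Basis of wheels and filters}\label{sec-basis}

The basis in this section is that of Alpert and Manin \cite[Theorem~B]{AM}, except that we order the wheels within a filter differently. Because the ordering matters in Section~\ref{sec-filtration}, we include a proof. It uses the same kind of matching as \cite{Alpert} and~\cite{AM}.

A \term{Lie element} of $T$ is an integer combination of elements built from letters by the graded commutator $uv-(-1)^{|u||v|}vu$. Every Lie element $u$ is primitive, meaning that $\Delta u=u\otimes 1+1\otimes u$. Fix a total order on the labels. For each nonempty set of labels, choose a $\Z$--basis of the Lie elements on that set, and call its members \term{wheels}. The \term{size} of a wheel is its number of labels, and a wheel of size $1$, which we take to be a letter, is a \term{singleton}. We rank disjoint wheels by size, breaking ties by largest label.

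By the Poincar\'e--Birkhoff--Witt theorem over $\Z$ (see~\cite{Reu}), the products of wheels in increasing order of rank form a basis of $T$. The classical theorem applies because multiplying each word by its sign turns graded commutators into ordinary ones, up to sign.

A wheel $W$ of size at most $w$ gives a cycle $\blk{W}$ of $C$, which we also call a wheel. A \term{filter} is a chain $\del\blk{W_0W_1\cdots W_r}$, where $r\geq 1$, the wheels increase in rank, and
\[
|W_1|+\dots+|W_r|\leq w<|W_0|+|W_1|+\dots+|W_r|.
\]
The boundary splits the set of wheels into two nonempty parts. Since $W_0$ has the smallest size, each part has at most $w$ labels, so a filter is a cycle of $C$. A concatenation of wheels and filters is \term{normal} if each factor that is a wheel ranks above the least wheel of the next factor, whenever there is a next factor.

\begin{lemma}\label{lem-basis}
The normal products with label set $S$ form a $\Z$--basis of $H(S)$.
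\end{lemma}

\begin{proof}
Let $\W$ be a set of wheels whose label sets partition $S$. Let $P(\W)\subseteq C(S)$ be spanned by the sequences $\beta_1\cat\cdots\cat\beta_r$ of nonempty subsets that partition $\W$ and have at most $w$ labels each; here a subset stands for the block of the increasing product of its wheels. Because wheels are primitive, the boundary of a subset is the sum of all its ordered splittings, each with coefficient $\pm1$. So we have a decomposition of chain complexes
\begin{equation}\label{eq-layers}
C(S)=\bigoplus_{\W}P(\W).
\end{equation}

Order the subsets of $\W$ so that a subset with a lower least wheel comes earlier, and so that $\{W\}$ is first among those with least wheel $W$. Order the sequences lexicographically. If $W$ ranks below every wheel of $\beta$, then the earliest term of $\del\blk{W\beta}$ is $\pm W\cat\beta$.

Read a sequence $e$ from left to right, applying the following rules at the current subset.
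\begin{enumerate}
\item If it has at least two wheels, stop.
\item If it is $\{W\}$, the next subset $\beta$ has all its wheels above $W$, and $W\beta$ has at most $w$ labels, stop.
\item If it is $\{W\}$, the next subset $\beta$ has all its wheels above $W$, and $W\beta$ has more than $w$ labels, record the filter $\del\blk{W\beta}$ and move past both subsets.
\item Otherwise it is a single wheel; record that wheel and move past it.
\end{enumerate}
Splitting off the least wheel at the stopping point is a bijection from the sequences that stop by (1) to those that stop by (2). Indeed, the earlier steps of the reading depend on the subset at the stopping point only through its least wheel.

For a sequence $e$ that stops by (1) or does not stop, let $\tilde e$ be the product of the recorded cycles, followed by the unread part of $e$. If $f$ stops by (2) and is paired with $e$, let $\tilde f=\del\tilde e$. Each of these chains has the sequence that indexes it as its earliest term, with coefficient $\pm1$, so together they form a basis of $P(\W)$. The pairs $\tilde e,\tilde f$ span an acyclic direct summand. The remaining basis elements are cycles, and they are exactly the normal products in $P(\W)$.
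\end{proof}

A wheel of size $m\geq 2$ has dimension $m-1\geq m/2$. A filter with $m$ labels has dimension $m-2$, and $m\geq w+1$. Therefore
\begin{equation}\label{eq-size}
\text{a non-singleton wheel or a filter of dimension $q$ has at most $\kappa q$ labels.}
\end{equation}

\section{Marking a full block}\label{sec-mark}

In this section we construct the correction terms described in the introduction. Regard $T_w$ as a chain complex concentrated in dimension $w-1$. Define $\delta\colon C\to C\otimes T_w\otimes C$ by summing over the ways to mark one full block:
\[
\delta\bigl(\blk{c_1}\cat\cdots\cat\blk{c_r}\bigr)=\sum_{i\,:\,|c_i|=w}\bigl(\blk{c_1}\cat\cdots\cat\blk{c_{i-1}}\bigr)\otimes c_i\otimes\bigl(\blk{c_{i+1}}\cat\cdots\cat\blk{c_r}\bigr).
\]
This is an analogue of Fox's free derivative~\cite{Fox}, and it satisfies $\delta(\alpha\cat\beta)=\delta\alpha\cat\beta+\alpha\cat\delta\beta$. It is a chain map, because the boundary of a block of $C$ contains no full block. The groups $H(S)$ are free by Lemma~\ref{lem-basis}, so the K\"unneth theorem turns $\delta$ into a map
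\[
\delta\colon H\to H\otimes T_w\otimes H
\]
that is compatible with relabeling. For $z \in H$, we write $\delta_pz$ for the component of $\delta z$ in $H_p\otimes T_w\otimes H$.

For $c\in T_w$ and a new label $x$, put $\varphi_x(c)=\del\blk{xc}$, a cycle of dimension $w-1$. We define insertion operators $D^p$ on $H$, which preserve dimension, by
\[
D^p_xz=\sum z'\cat\varphi_x(c)\cat z'',\qquad\text{where}\quad \delta_pz=\sum z'\otimes c\otimes z''.
\]

\begin{lemma}\label{lem-D}
The operators $D^p$ have the following properties.
\begin{enumerate}
\item $D^p_xz=0$ unless $0\leq p\leq\dim z-(w-1)$.
\item $D^p_x(z_1\cat z_2)=(D^p_xz_1)\cat z_2+z_1\cat (D^{p-\dim z_1}_xz_2)$.
\item $\sum_pD^p_xz=[z,x]$.
\end{enumerate}
In particular, if $\dim z=w-1$, then $D^0_xz=[z,x]$ and $D^p_xz=0$ for $p\neq0$.
\end{lemma}

\begin{proof}
Property (1) holds for reasons of dimension, and (2) follows from the product rule for $\delta$.

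For (3), we slide $x$ along the top of the strip. Put $h\blk{c}=\blk{xc}$, and extend $h$ to symbols by the same signed product rule as $\del$. In $\del\blk{xc}$, the two terms in which $x$ is alone add up to $[\blk{c},x]$. Each splitting of $c$ into nonempty subwords contributes two more terms,
\[
-(-1)^{|c'|}\varepsilon(c',c'')\,\blk{xc'}\cat\blk{c''}+\varepsilon(c',c'')\,\blk{c'}\cat\blk{xc''},
\]
and these cancel the contribution of the same splitting to $h\del\blk{c}$. So in $C^\infty$ we have
\[
\del\blk{xc}+h\del\blk{c}=[\blk{c},x].
\]

Now let $h'$ agree with $h$ on blocks that are not full, vanish on full blocks, and obey the same product rule. Then $h'$ takes $C(S)$ into $C(S\sqcup\{x\})$. Let $\mu_x(\alpha\otimes c\otimes\beta)=\alpha\cat\varphi_x(c)\cat\beta$. We claim that for all $\alpha\in C(S)$,
\[
(\del h'+h'\del)\alpha=[\alpha,x]-\mu_x\delta\alpha .
\]
For a single block, full or not, this is the previous identity. Both sides satisfy the product rule without signs, so the claim follows. Taking $\alpha$ to be a cycle gives (3).
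\end{proof}

To show that the operators $D^p$ commute, we need a constraint on the elements $\delta_pz$. Define $\rho\colon H\otimes T_w\otimes H\to H\otimes T_{w-1}\otimes H$ by
\[
\rho(z'\otimes c\otimes z'')=\sum_{i}\Bigl(z'\otimes c/i\otimes(i\cat z'')-(z'\cat i)\otimes c/i\otimes z''\Bigr),
\]
where $i$ ranges over the letters of $c$.

\begin{lemma}\label{lem-rho}
For every $z\in H$ and every $p$, we have $\rho(\delta_pz)=0$.
\end{lemma}

\begin{proof}
Regard $T_{w-1}$ as concentrated in dimension $w-2$. Define $\tilde\rho$ on $C\otimes T_w\otimes C$ by the formula for $\rho$, multiplied by $(-1)^p$ when the first factor has dimension $p$. Then $\tilde\rho$ anticommutes with the differentials, so it induces a map on homology, equal to $(-1)^p\rho$ on $H_p\otimes T_w\otimes H$.

Let $\delta'\colon C\to C\otimes T_{w-1}\otimes C$ be the sum over the ways to mark a block with $w-1$ letters. In $\delta'\del\alpha$, the marked block either was a block of $\alpha$ already or was created by $\del$. The terms of the first kind add up to $\del\delta'\alpha$. A term of the second kind comes from splitting one letter off a full block, so by \eqref{eq-single} these terms add up to $\tilde\rho\delta\alpha$. Hence
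\[
\delta'\del=\del\delta'+\tilde\rho\delta .
\]
If $\alpha$ is a cycle, then $\tilde\rho\delta\alpha$ is a boundary, which gives $\sum_p(-1)^p\rho(\delta_pz)=0$. A single disk has dimension $0$, so $\rho(\delta_pz)$ lies in $H_p\otimes T_{w-1}\otimes H$. Thus each term of the sum vanishes separately.
\end{proof}

\begin{lemma}\label{lem-commute}
For all $p$ and $q$, we have $D^p_xD^q_y=D^q_yD^p_x$.
\end{lemma}

\begin{proof}
The chain maps $(\delta\otimes1\otimes1)\delta$ and $(1\otimes1\otimes\delta)\delta$ are equal, since each one marks two full blocks. Write their common value on a class $z$ as
\[
\sum z_0\otimes c_1\otimes z_1\otimes c_2\otimes z_2 ,
\]
with each $z_i$ of a single dimension. To each term we attach the positions $p_1=\dim z_0$ and $p_2=\dim z_0+(w-1)+\dim z_1$ of its two marked blocks.

We apply $D^p_x$ to $D^q_yz=\sum z'\cat\varphi_y(c)\cat z''$ using the product rule. The contributions of the factors $z'$ and $z''$ are
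\[
\sum_{(p_1,p_2)=(p,q)}z_0\cat\varphi_x(c_1)\cat z_1\cat\varphi_y(c_2)\cat z_2
+\sum_{(p_1,p_2)=(q,p)}z_0\cat\varphi_y(c_1)\cat z_1\cat\varphi_x(c_2)\cat z_2 .
\]
This expression is unchanged when $(p,x)$ and $(q,y)$ are interchanged. By the last statement of Lemma~\ref{lem-D}, the middle factor $\varphi_y(c)$ contributes nothing if $p\neq q$, and it contributes $\sum z'\cat[\varphi_y(c),x]\cat z''$ if $p=q$. So it remains to show that
\begin{equation}\label{eq-obstruction}
\sum z'\cat\bigl([\varphi_y(c),x]-[\varphi_x(c),y]\bigr)\cat z''=0,
\end{equation}
where the sum is over the terms of $\delta_pz$.

Lemma~\ref{lem-relation}, applied to $v=xyc$, says that
\[
[\varphi_y(c),x]-[\varphi_x(c),y]=-\sum_i\bigl[\del\blk{xy\,(c/i)},i\bigr],
\]
with $i$ ranging over the letters of $c$. Therefore the left side of \eqref{eq-obstruction} is the image of $-\rho(\delta_pz)$ under the map $z'\otimes u\otimes z''\mapsto z'\cat\del\blk{xyu}\cat z''$. It is zero by Lemma~\ref{lem-rho}.
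\end{proof}

\section{$\FI_d$--module for every width}\label{sec-main}

For $0\leq k\leq d-1$, we define an insertion operator $I_k$ on $H_j$ by
\[
I_{k,x}z=x\cat z+\sum_{p<k(w-1)}D^p_xz .
\]
By Lemma~\ref{lem-D}, the operator $I_0$ adds a disk at the far left and $I_{d-1}$ adds one at the far right.

\begin{theorem}\label{thm-main}
For every $w\geq2$ and $j\geq0$, the operators $I_0,\dots,I_{d-1}$ make the groups $H_j(\config(n,w);\Z)$ into a finitely generated $\FI_d$--module, generated in degree at most $\kappa j$. They satisfy
\begin{equation}\label{eq-insert}
I_{k,x}(z_1\cat z_2)=z_1\cat x\cat z_2 \quad\text{whenever}\quad k(w-1)\leq \dim z_1<(k+1)(w-1).
\end{equation}
No number of colors smaller than $d$ allows a finitely generated module structure.
\end{theorem}

\begin{proof}
The operator $z\mapsto x\cat z$ commutes with itself because $x\cat y=y\cat x$. It commutes with each $D^p$ by parts (1) and (2) of Lemma~\ref{lem-D}. The $D^p$ commute with each other by Lemma~\ref{lem-commute}. Hence the $I_k$ commute, and $H_j$ is an $\FI_d$--module.

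Suppose that $k(w-1)\leq\dim z_1<(k+1)(w-1)$. If $p<k(w-1)$, then $p-\dim z_1<0$, so $D^p_x(z_1\cat z_2)=(D^p_xz_1)\cat z_2$. If $p\geq k(w-1)$, then $p>\dim z_1-(w-1)$, so $D^p_xz_1=0$. Thus
\[
I_{k,x}(z_1\cat z_2)=x\cat z_1\cat z_2+\sum_p(D^p_xz_1)\cat z_2=x\cat z_1\cat z_2+[z_1,x]\cat z_2=z_1\cat x\cat z_2,
\]
which proves \eqref{eq-insert}.

By \eqref{eq-size}, a normal product of dimension $j$ with more than $\kappa j$ labels has a singleton factor. It therefore has the form $z_1\cat x\cat z_2$, where $z_1$ or $z_2$ may be the unit. This equals $I_{k,x}(z_1\cat z_2)$ for $k=\lfloor\dim z_1/(w-1)\rfloor\leq d-1$. By Lemma~\ref{lem-basis} and induction on the number of labels, $H_j$ is generated in degree at most $\kappa j$. Each $H_j(S)$ is a finitely generated group, so the module is finitely generated.

Finally, the ranks of a finitely generated $\FI_e$--module are at most $e^n$ times a polynomial in $n$. The rank of $H_j(\config(n,w))$ is at least a positive constant times $d^n$ for large $n$ \cite[Theorem~1.1]{AKM}, so we need $e\geq d$.
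\end{proof}

When $w=2$, every barrier in~\cite{Alpert} has dimension $1$, so \eqref{eq-insert} says that $I_k$ places the new disk after the $k$th barrier. Also, since the groups $H_j(S)$ are free, Theorem~\ref{thm-main} gives an $\FI_d$--module with the same bound over any commutative coefficient ring.

\section{Filtration by tensor products}\label{sec-filtration}

In this section we break $H_j$ into pieces on which the colors act independently. It is convenient to replace the $I_k$ by the operators
\[
E_0=I_0,\qquad E_k=I_k-I_{k-1}=\sum_{(k-1)(w-1)\leq p<k(w-1)}D^p\quad(1\leq k\leq d-1).
\]
These commute and have the same integer span as the $I_k$, so they determine the same submodules and homomorphisms.

The pieces are built from the following $\FI$--modules. Let $\Lambda^t(Y)=\bigwedge^t\Z^Y$, and put $A=\Lambda^0$. The simplicial boundary maps $\Lambda^{t+1}\to\Lambda^t$ form a complex that is exact for every nonempty $Y$. Let $Z_t$ be the cokernel of $\Lambda^{t+1}\to\Lambda^t$. Then $Z_0(Y)$ is $\Z$ for $Y=\emptyset$ and is zero otherwise. For $t\geq1$, the group $Z_t(Y)$ has a basis indexed by the $t$--element subsets of $Y$ that contain the least element of $Y$. Rationally it is a hook representation; for $w=2$, hooks already appear in Wawrykow's decomposition of the rational homology~\cite{Waw22}.

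Let $\det_t$ be the species given by the sign representation in degree $t$, so that $\Lambda^t=\det_t\otimes A$. A \term{free} $\FI_d$--module is one of the form $U\otimes A^{\otimes d}$, where $U$ is any species and the $d$ operators act on the $d$ copies of $A$. A homomorphism out of it is the same as a map of species out of $U$.

\begin{theorem}\label{thm-structure}
The $\FI_d$--module $H_j$ has a finite filtration whose successive quotients are finite direct sums of modules
\[
V\otimes A\otimes Z_{t_1}\otimes\cdots\otimes Z_{t_{d-1}},
\]
with $E_0$ acting on $A$ and $E_k$ acting on $Z_{t_k}$. Here $V$ is a representation of some $S_a$ on a free abelian group of finite rank, and $a+t_1+\dots+t_{d-1}\leq\kappa j$.
\end{theorem}

The representations $V$ come from the part of the homology that involves no singletons. Let $T'\subseteq T$ be the unital subalgebra generated by the Lie elements of length at least $2$. It is invariant under relabeling, and the increasing products of non-singleton wheels form a basis for it. We have $\Delta T'\subseteq T'\otimes T'$ and $T'_1=0$, so $u/i=0$ for every $u\in T'$ and every letter $i$.

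Let $C'\subseteq C$ be spanned by the products of blocks $\blk{u}$ with $u\in T'$. It is the sum of those $P(\W)$ in \eqref{eq-layers} for which $\W$ has no singleton. Its homology $H'$ is thus a subalgebra of $H$, invariant under relabeling, and the normal products that use no singleton wheel form a basis for it. A filter with no singleton wheel has at least $4$ labels, so $H'_q$ vanishes in degrees above $2q$.

For $1\leq s\leq w+1$, labels $y_1,\dots,y_s$, and $u\in T'_{w+1-s}$, put
\[
F(y_1,\dots,y_s;u)=\del\blk{y_1\cdots y_su}\in H_{w-1}.
\]
The filters whose least wheel is a singleton are exactly the cycles of this form in which $y_1<\dots<y_s$ and $u$ is a basis element of $T'$.

\begin{lemma}\label{lem-F}
The classes $F$ have the following properties.
\begin{enumerate}
\item For $h\in H'$, each $D^p_xh$ is a sum of products $h'\cat F(x;u)\cat h''$ with $h',h''\in H'$.
\item For $u \in T'_{w+1-s}$, we have $\sum_{l=0}^s(-1)^l\,[F(y_0,\dots,\widehat{y_l},\dots,y_s;u),\,y_l]=0$.
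\item Interchanging two adjacent $y$'s in $F(y_1,\dots,y_s;u)$ changes its sign, modulo elements of $H'$ and classes $F$ with fewer than $s$ of the $y$'s.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\delta$ takes $C'$ into $C'\otimes T'_w\otimes C'$. For (2), apply Lemma~\ref{lem-relation} to $v=y_0\cdots y_su$; deleting a letter of $u$ gives zero.

For (3), the sum of the two classes is $\del\blk{y_1\cdots y_{l-1}\,\ell\,y_{l+2}\cdots y_su}$, where $\ell=y_ly_{l+1}+y_{l+1}y_l$ is a Lie element. Moving a Lie element to the right past a letter creates an extra term, in which the two are replaced by a longer Lie element. Repeating this, we obtain a combination of classes $\del\blk{y'_1\cdots y'_{s'}u'}$ with $s'\leq s-2$ and $u'\in T'$. Those with $s'=0$ lie in $H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
A \term{monomial} is a product in which each factor is a singleton, an element of some $H'_q(U)$, or a class $F(y_1,\dots,y_s;u)$. Its \term{type} is the pair $(a,b)$, where $a$ is the total number of labels in the $H'$ factors and in the elements $u$, and $b$ is the number of $F$ factors. Normal products are monomials, so the monomials span $H$. We order types lexicographically, and we filter $H_j$ by the spans of the monomials of type at least $(a,b)$. Let $G^{a,b}$ be the successive quotients. The filtration is invariant under relabeling. It is finite, because a nonzero monomial of dimension $j$ has $a\leq\kappa j$ and $b\leq d-1$.

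First we compute the action of the operators on a monomial, using the product rule of Lemma~\ref{lem-D}. The operator $E_0$ preserves the type. The operator $D^p_x$ kills singletons, and by Lemma~\ref{lem-F}(1) its action on an $H'$ factor preserves $a$ and increases $b$. Its action on an $F$ factor replaces $F$ by $[F,x]$ if the preceding factors have total dimension $p$, and gives zero otherwise. So the filtration is by $\FI_d$--submodules.

Let $p_i$ be the total dimension of the factors before the $i$th $F$ factor, and put $k_i=1+\lfloor p_i/(w-1)\rfloor$. Since $p_{i+1}\geq p_i+w-1$ and $p_b\leq j-(w-1)$, we have $1\leq k_1<\dots<k_b\leq d-1$. In $G^{a,b}$, then,
\begin{equation}\label{eq-action}
\begin{gathered}
\text{$E_{k_i,x}$ replaces the $i$th $F$ factor by $[F,x]$,}\\
\text{and every other $E_k$ with $k\geq1$ kills the monomial.}
\end{gathered}
\end{equation}

Next we build a model for $G^{a,b}$. Choose integers $q_0,\dots,q_b\geq0$ with $\sum q_i+b(w-1)=j$, and choose $s_1,\dots,s_b$ between $1$ and $w+1$. Let $V$ be the degree--$a$ part of
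\[
H'_{q_0}\otimes T'_{w+1-s_1}\otimes H'_{q_1}\otimes\cdots\otimes T'_{w+1-s_b}\otimes H'_{q_b}.
\]
Define $k_i$ as above, using $p_i=q_0+\dots+q_{i-1}+(i-1)(w-1)$. Put $t_{k_i}=s_i$, and put $t_k=0$ for all other $k$. Let $N^{a,b}$ be the direct sum, over all choices of the $q_i$ and $s_i$, of the modules $V\otimes A\otimes Z_{t_1}\otimes\cdots\otimes Z_{t_{d-1}}$. If $V\neq0$, then
\[
a+\sum t_k\leq 2\sum q_i+b(w+1)\leq\kappa j .
\]
It remains to show that $N^{a,b}\cong G^{a,b}$.

The module $V\otimes A\otimes\Lambda^{t_1}\otimes\cdots\otimes\Lambda^{t_{d-1}}$ is free on the species $V\otimes\det_{s_1}\otimes\cdots\otimes\det_{s_b}$. We map it to $G^{a,b}$ by sending $h_0\otimes u_1\otimes\cdots\otimes u_b\otimes h_b$, tensored with the wedges of tuples of labels $\mathbf y^1,\dots,\mathbf y^b$, to the class of
\begin{equation}\label{eq-generator}
h_0\cat F(\mathbf y^1;u_1)\cat h_1\cat\cdots\cat F(\mathbf y^b;u_b)\cat h_b .
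\end{equation}
This class is alternating in each tuple, because the error terms in Lemma~\ref{lem-F}(3) have larger $a$. By \eqref{eq-action} and Lemma~\ref{lem-F}(2), the map kills the image of $\Lambda^{t_k+1}\to\Lambda^{t_k}$ for each $k$; when $t_k=0$, this is the statement that $E_k$ kills \eqref{eq-generator}. We obtain a homomorphism $N^{a,b}\to G^{a,b}$. It is surjective, since by \eqref{eq-insert} every monomial is obtained from one of the form \eqref{eq-generator}, of the same type, by applying operators $I_k$.

To prove injectivity we count. In a normal product, a singleton factor can be followed only by a smaller singleton or by a filter whose least wheel is a smaller singleton. A non-singleton wheel may always precede a factor of either of these kinds. So the normal products are exactly the expressions
\[
h_0\cat X_1\cat F(\mathbf y^1;u_1)\cat h_1\cat\cdots\cat X_b\cat F(\mathbf y^b;u_b)\cat h_b\cat X_0
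\]
in which the $h_i$ and $u_i$ are basis elements of $H'$ and $T'$, each $X_i$ is a possibly empty decreasing string of singletons, and each $\mathbf y^i$ is increasing and starts with the least element of $Y_i=X_i\cup\mathbf y^i$. The expression is unique. The set $X_0$ gives a basis element of $A(X_0)$, and the subset $\mathbf y^i\subseteq Y_i$ gives a basis element of $Z_{s_i}(Y_i)$. Thus the normal products of dimension $j$ on $S$ are in bijection with a basis of $\bigoplus_{a,b}N^{a,b}(S)$.

By Lemma~\ref{lem-basis}, the groups $N^{a,b}(S)$ and the groups $G^{a,b}(S)$ have the same total rank. Hence each surjection $N^{a,b}(S)\to G^{a,b}(S)$ preserves rank. Its source is free abelian, so it is an isomorphism.
\end{proof}

\section{Generators, relations, and syzygies}\label{sec-syz}

Let $M$ be an $\FI_d$--module, and identify $\Z^d$ with the formal span of its $d$ operators. The \term{Koszul complex} of $M$ is
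\[
K_i(M)(S)=\bigoplus_{X\subseteq S,\ |X|=i}M(S\setminus X)\otimes(\Z^d)^{\otimes X}\otimes\textstyle\bigwedge^i\Z^X .
\]
The differential is the alternating sum, over $x\in X$, of the maps that insert $x$ using the operator in position $x$. We write $\Tor_i(M)$ for its homology. For $d=1$ this is the $\FI$--homology of \cite{CE, GL}. The complex does not depend on a basis of $\Z^d$, so we may compute with the $E_k$.

The group $\Tor_0(M)(S)$ is the quotient of $M(S)$ by the images of all insertions. A short exact sequence of modules gives a long exact sequence in $\Tor$. For $d=1$, the complex $K(A)(Y)$ is $\Lambda^\bullet(Y)$, which is contractible unless $Y$ is empty. It follows that a free module $U\otimes A^{\otimes d}$ has $\Tor_0=U$ and no higher $\Tor$.

\begin{lemma}\label{lem-tor}
Let $N=V\otimes A\otimes Z_{t_1}\otimes\cdots\otimes Z_{t_{d-1}}$ be as in Theorem~\ref{thm-structure}. Then $\Tor_i(N)$ is concentrated in degree $a+\sum t_k+i$. If $V\neq0$ and $d\geq2$, it is nonzero for every $i\geq0$.
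\end{lemma}

\begin{proof}
The $\FI$--module $Z_t$ has the free resolution $\cdots\to\Lambda^{t+1}\to\Lambda^t\to Z_t\to0$. Since $\Tor_0(\Lambda^{t+i})=\det_{t+i}$, and these species lie in different degrees for different $i$, we get $\Tor_i(Z_t)=\det_{t+i}$. The complex $K(N)$ is the tensor product of $V$, $K(A)$, and the $K(Z_{t_k})$. All of the groups involved are free abelian, so the K\"unneth theorem gives
\[
\Tor_i(N)=\bigoplus_{i_1+\dots+i_{d-1}=i}V\otimes\det\nolimits_{t_1+i_1}\otimes\cdots\otimes\det\nolimits_{t_{d-1}+i_{d-1}} . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm-syz}
If $j<w-1$, then $H_j$ is free. If $j\geq w-1$, then for every $i\geq 0$, the largest degree in which $\Tor_i(H_j)$ is nonzero is exactly $\kappa j+i$. In that case $H_j$ is not free, its generators and relations lie in degrees at most $\kappa j$ and $\kappa j+1$ respectively, and neither bound can be lowered.
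\end{theorem}

\begin{proof}
If $j<w-1$, then $d=1$ and monomials have no $F$ factors. The map $H'_j\otimes A\to H_j$ induces the isomorphisms $N^{a,0}\to G^{a,0}$ of Section~\ref{sec-filtration}, so it is an isomorphism.

Suppose from now on that $j\geq w-1$, so that $d\geq2$. By Theorem~\ref{thm-structure}, Lemma~\ref{lem-tor}, and the long exact sequence, $\Tor_i$ vanishes in degrees above $\kappa j+i$, both for $H_j$ and for each submodule in its filtration. We must show that $\Tor_i(H_j)$ is nonzero in degree $\kappa j+i$.

Suppose that $w=2$. A monomial of dimension $j$ with $a=0$ has $b=j$ and all $s_i=3$. So the top quotient of the filtration is $G^{0,j}=A\otimes Z_3^{\otimes j}$, whose $\Tor_i$ is nonzero in degree $3j+i$. The kernel of $H_j\to G^{0,j}$ has no $\Tor_{i-1}$ in that degree, so $\Tor_i(H_j)$ surjects onto $\Tor_i(G^{0,j})$ there.

Suppose that $w\geq3$. Let $z$ be a normal product of $j$ wheels of size $2$, on a set $S$ of $2j$ labels. It involves no full block, so $E_{1,x}z=0$. For a set $X = \{x_1, \dots, x_i\}$ of further labels, the element
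\[
z\otimes E_1^{\otimes X}\otimes (x_1\wedge\cdots\wedge x_i)
\]
is therefore a cycle of $K_i(H_j)(S\sqcup X)$. If it were a boundary, then $z$ would be a sum of classes $I_{k,x}z'$ with $x\in S$. To rule this out, we map to the homology of $C^\infty(S)$, which is the complex $C(S)$ for width $2j$. There every $\varphi_x(c)$ is a boundary, so $I_{k,x}z'$ becomes $x\cat z'$. This class lies in those summands of \eqref{eq-layers} that have a singleton wheel. By Lemma~\ref{lem-basis}, however, $z$ is nonzero in a summand with no singleton wheel. So $\Tor_i(H_j)$ is nonzero in degree $2j+i$.

The case $i=0$ shows that generators of degree $\kappa j$ are needed, and the case $i=1$ shows that $H_j$ is not free. If $P\to H_j$ is a surjection from a free module with kernel $R$, then
\[
0\to\Tor_1(H_j)\to\Tor_0(R)\to\Tor_0(P)
\]
is exact. So $R$ always needs generators of degree $\kappa j+1$, and it needs none of higher degree if $P$ is generated in degree at most $\kappa j$.
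\end{proof}

In concrete terms, for $|S|\geq\kappa j+2$ the group $H_j(S)$ is the cokernel of $K_2(H_j)(S)\to K_1(H_j)(S)$. That is, it is generated by the classes $I_{k,x}z$, and the only relations among them, besides linearity, are $I_{k,x}I_{l,y}=I_{l,y}I_{k,x}$.

The filtration also identifies the other family of modules in~\cite{Alpert}. Let $\no_k(n,\mathbb R)$ be the space of $n$--tuples of real numbers in which no value occurs $k$ or more times. Its homology in dimension $b(k-2)$ is an $\FI_{b+1}$--module, with a new point placed in one of the $b+1$ gaps around $b$ barriers \cite[Theorem~6.2]{Alpert}. We use the signs of Section~\ref{sec-chains}.

\begin{corollary}\label{cor-nok}
For $k\geq3$ and $b\geq1$, the $\FI_{b+1}$--module $H_{b(k-2)}(\no_k(n,\mathbb R))$ is isomorphic to $A\otimes Z_k^{\otimes b}$. Its $\Tor_i$ is nonzero exactly in degree $bk+i$, so it is not free.
\end{corollary}

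\begin{proof}
Take $w=k-1$ and $j=b(w-1)$. Then $G^{0,b}=A\otimes Z_k^{\otimes b}$ is the top quotient of $H_j$. The space $\no_k(n,\mathbb R)$ is homotopy equivalent to the complex $\desc(n,w)$ obtained from $\cell(n,w)$ by forgetting the order within each block \cite[Section~2]{Alpert}. On chains, the projection replaces each word by its image in the exterior algebra. It kills the Lie elements of length at least $2$, and hence all monomials with $a>0$. It maps the summand $P(\W)$ in which all wheels are singletons isomorphically onto the chains of $\desc(n,w)$. So it induces an equivariant isomorphism from $G^{0,b}$ to $H_j(\desc(n,w))$, and by \eqref{eq-insert} this respects the insertions. The last statement follows from Lemma~\ref{lem-tor}.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

Theorem~\ref{thm-syz} finds the top degree of each $\Tor_i(H_j)$, but it does not compute these groups. The filtration of Theorem~\ref{thm-structure} need not split. For example, when $w=2$ and $j=1$, the operator $E_1$ is nonzero on a wheel of size $2$, although it kills the class of that wheel in $G^{2,0}$.

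\begin{question}
What are the representations $\Tor_i(H_j)(S)$? Do they contain torsion?
\end{question}

Wawrykow~\cite{Waw26} also proves rational stability of higher order, in which one inserts a wheel of size $m\leq(w+1)/3$ after dividing out by the smaller wheels. We do not prove an integral version of this. Our argument uses twice that a single disk has dimension $0$: once to separate the terms in Lemma~\ref{lem-rho}, and once to see that $D^p_x\varphi_y(c)=0$ for $p\neq0$. Neither step carries over directly to larger wheels.

\begin{question}
Does higher-order representation stability for $\config(n,w)$ hold over $\Z$?
\end{question}

\end{document}
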